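\documentclass[a4paper,english,aps,floatfix]{revtex4}
\usepackage{amsmath,amssymb,slashed}
\begin{document}

\title{Charm mixing limits on the anomalous resonant production of $t'$ quarks at the LHC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A heavy up type quark $t'$ with an anomalous gluon coupling $\kappa/\Lambda$ to the $u$ and $c$ quarks can be produced as a resonance, and a sensitivity of $0.1$ TeV$^{-1}$ was projected for the early LHC. We show that the same coupling generates $D^0$--$\bar D^0$ mixing through a gluon box, which we calculate for arbitrary chiral couplings. Unless the loop is cancelled by an unrelated contribution, the measured mixing requires $\kappa/\Lambda<0.011\,(m_{t'}/{\rm TeV})^{-1/2}$ TeV$^{-1}$ for masses of 0.5--10 TeV, whatever the $t'$ decay modes and quark mixing. At 5 and 6.7 TeV this is about five and ten times below the limits implied by LHC resonance searches. The induced light quark mass term gives the stronger condition $\kappa/\Lambda<0.0022\,(m_{t'}/{\rm TeV})^{-3/2}$ TeV$^{-1}$, which is a charm mixing limit for a chiral fourth family and a naturalness limit otherwise.
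\end{abstract}

\maketitle

\section{Introduction}

The Standard Model (SM) does not explain why three quark families are observed, and heavier quarks appear in many of its extensions. A perturbative chiral fourth family with a single Higgs doublet is now excluded by Higgs and electroweak data \cite{Eberhardt}, but vector-like and excited quarks remain possible. Pair production excludes a quark decaying only to $Wb$ below 1.7 TeV \cite{ATLASpair}. Larger masses have to be reached through single production, whose rate depends on an unknown coupling.

One such coupling is the chromomagnetic transition moment $\kappa/\Lambda$ \cite{Arik,Ciftci}. \c{C}ak\i r, Duran Y\i ld\i z, \c{C}ak\i r and \"Unel \cite{source} studied $gq\to t'\to Wb$ with equal couplings to $q=u,c$. For masses of 400--600 GeV and maximal mixing they found a sensitivity of $0.1$ TeV$^{-1}$ with 100 pb$^{-1}$ at 10 TeV. Projections for other channels and energies followed \cite{Sahin,Kuday,Beser}. Recent single $Wb$ searches address electroweak production \cite{CMSWb}. The direct information on $\kappa/\Lambda$ comes from excited quark searches in the $Wq$ \cite{CMSqW}, $\gamma q$ \cite{CMSgj,ATLASgj} and dijet \cite{ATLASjj} channels. All of these depend on branching ratios and lose sensitivity at large mass.

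Low energy data are known to restrict related interactions, among them dipoles of the ordinary quarks \cite{Konig} and third family dipoles of vector-like quarks \cite{Criado}. The anomalous magnetic moments of leptons constrain non-chiral couplings of excited leptons \cite{Renard}. The link between dipoles and fermion masses, and its use as a naturalness bound, are also known \cite{Kagan,Bell}, as are the terms quadratic in dipoles in the running of masses \cite{JMS}. We have not found an earlier calculation of meson mixing from the $t'qg$ vertex.

In this work we calculate that amplitude and compare it with the latest LHCb combination \cite{LHCb}. The resulting limit on $\kappa/\Lambda$ needs no assumption about the $t'$ decays and becomes stronger as the mass increases. The calculation is analytic, and no simulation is used.

\section{Heavy Quark Interactions}

We consider a colour triplet $t'$ of charge $2/3$ and mass $m$. In the mass basis its anomalous gluon interaction is
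\begin{equation}
{\cal L}_a=g_s\sum_{q=u,c}\bar t'\,\sigma^{\mu\nu}T^a\,\Xi_q\,q\,G^a_{\mu\nu}+{\rm h.c.},\qquad
\Xi_q=\xi_q^LP_L+\xi_q^RP_R ,
\label{eq:L}
\end{equation}
where $T^a=\lambda^a/2$. The conjugate vertex contains $\bar\Xi_q=\xi_q^{R*}P_L+\xi_q^{L*}P_R$. The Lagrangian of Ref.~\cite{source} is the case
\begin{equation}
\xi_u^L=\xi_u^R=\xi_c^L=\xi_c^R=\xi\equiv\kappa/\Lambda ,
\label{eq:bench}
\end{equation}
with $\Lambda$ the cut-off. The charged current couplings and the $t'tg$ vertex do not enter our amplitudes. Anomalous photon and $Z$ couplings are added in Sec.~V.

The decay width following from Eq.~(\ref{eq:L}) is
\begin{equation}
\Gamma(t'\to gu)=\frac83\,\alpha_s\,\bar\xi^{\,2}m^3,\qquad
\bar\xi^{\,2}=\frac12\left(|\xi_u^L|^2+|\xi_u^R|^2\right).
\label{eq:width}
\end{equation}
This is four times the width printed in Ref.~\cite{source}. The sensitivity quoted there therefore corresponds to $\xi=0.05$ TeV$^{-1}$ at equal partial width, and we use this smaller value for comparisons.

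\section{Anomalous Resonant Production of $t'$ Quarks}

For a narrow resonance the partonic cross section is
\begin{equation}
\hat\sigma(gq\to t')=\pi^2\,\frac{\Gamma(t'\to gq)}{m}\,\delta(\hat s-m^2).
\end{equation}
The excited quark used as a benchmark at the LHC has $\Gamma(q^*\to gq)=\alpha_sf^2m/3$ \cite{Baur}. A $t'$ is thus produced from a given quark like an excited quark with
\begin{equation}
f_{\rm eff}=2\sqrt2\,\bar\xi\,m .
\label{eq:feff}
\end{equation}

Suppose that a search excludes the benchmark with coupling $f$ up to the mass $m_0$. Let the branching ratios into the channel be $B_*$ for the benchmark and $B$ for the $t'$. The benchmark is produced from $u$ and $d$ quarks and the $t'$ from $u$ and $c$ quarks, so the $t'$ has the smaller parton luminosity. For equal acceptances, the limit on $\bar\xi$ at $m=m_0$ is then no better than
\begin{equation}
\bar\xi_{\rm LHC}\simeq\frac{f}{2\sqrt2\,m_0}\sqrt{\frac{B_*}{B}} .
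\end{equation}
The $Wq$ search \cite{CMSqW} has $f=1$, $m_0=5.0$ TeV and $B_*\simeq0.1$. Even for $B=1$ this gives only $0.022$ TeV$^{-1}$. The dijet search \cite{ATLASjj} has $f=1$, $m_0=6.7$ TeV and $B_*\simeq0.8$, giving $0.047$ TeV$^{-1}$ for $B=1$. The $\gamma q$ search \cite{CMSgj} reaches $m_0=2.4$ TeV for $f=0.1$. For equal photon and gluon couplings $B\simeq B_*\simeq0.02$, which gives about $0.015$ TeV$^{-1}$.

At 1.2 TeV the observed $Wq$ limit is 287 fb \cite{CMSqW}. Table IV of Ref.~\cite{source} implies a total production cross section of about 16 pb for $\xi=0.05$ TeV$^{-1}$, $m=1$ TeV and $\sqrt s=14$ TeV. The cross section at $m=1.2$ TeV and $\sqrt s=13$ TeV is smaller, so the limit there is no better than about $0.007$ TeV$^{-1}$. These four estimates serve only for comparison.

\section{Signal and Background}

The signal is the $\Delta C=2$ amplitude with four anomalous vertices. At one loop it consists of a box and a crossed box, each with two $t'$ and two gluon propagators. Any additional QCD vertex adds a loop. The external momenta are negligible compared with $m$, so we treat $u$ and $c$ as constant fields.

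For a gluon of momentum $k$ we define $g_\perp^{\mu\nu}=g^{\mu\nu}-k^\mu k^\nu/k^2$ and $\gamma_\perp^\mu=g_\perp^{\mu\nu}\gamma_\nu$. The factor $\sigma^{\mu\nu}G_{\mu\nu}$ becomes $2\slashed k\slashed G_\perp$ when the gluon is absorbed and $2\slashed G_\perp\slashed k$ when it is emitted. We also write $[\Gamma]_{ij}=\bar q_i\bar\Xi_i\Gamma\,\Xi_jq_j$.

Integrating out the $t'$ and using $\slashed k(\slashed k+m)\slashed k=k^2(\slashed k+m)$, we obtain the term $\frac12\int_kG^a_\mu(-k)\Pi^{a\mu,b\nu}G^b_\nu(k)$ in the action. Here $\int_k=\int d^4k/(2\pi)^4$ and
\begin{align}
\Pi^{a\mu,b\nu}&=-\frac{4g_s^2k^2}{k^2-m^2}\sum_{ij}
\Big[\gamma_\perp^\mu(m+\slashed k)\gamma_\perp^\nu T^aT^b+\gamma_\perp^\nu(m-\slashed k)\gamma_\perp^\mu T^bT^a\Big]_{ij}\nonumber\\
&=-\frac{4g_s^2k^2}{k^2-m^2}\sum_{ij}
\Big[m\,(g_\perp^{\mu\nu}S^{ab}+A^{\mu\nu}C^{ab})-\slashed k\,(g_\perp^{\mu\nu}C^{ab}+A^{\mu\nu}S^{ab})\Big]_{ij},
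\label{eq:Pi}
\end{align}
with $S^{ab}=\{T^a,T^b\}$, $C^{ab}=[T^a,T^b]$ and $A^{\mu\nu}=\frac12[\gamma_\perp^\mu,\gamma_\perp^\nu]$. Since $\Pi$ is transverse, the gauge parameter drops out. The transverse gluon kinetic operator is $-k^2$, and the Gaussian integral over the gluon gives
\begin{equation}
{\cal L}_{\rm eff}=\frac i2\int_k{\rm tr}\ln\Big(1-\frac{\Pi}{k^2}\Big)
=-\frac i2\int_k\frac{{\rm tr}\,\Pi}{k^2}-\frac i4\int_k\frac{{\rm tr}\,\Pi^2}{k^4}+\dots
\label{eq:trlog}
\end{equation}
After the Wick rotation $\int_kF(k^2)=\frac{i}{16\pi^2}\int y\,dy\,F(-y)$, three integrals occur:
\begin{equation}
J=\int\frac{y\,dy}{y+m^2},\qquad I_0=\int\frac{y\,dy}{(y+m^2)^2},\qquad I_1=\int\frac{y^2\,dy}{(y+m^2)^2}=J-m^2I_0 .
\end{equation}
With $g_{\perp\mu}^{\ \mu}=3$ and $S^{aa}=8/3$, the first term of Eq.~(\ref{eq:trlog}) is a mass term for the light quarks,
\begin{equation}
{\cal L}_M=\frac{4\alpha_s}{\pi}\,mJ\sum_{ij}[1]_{ij}.
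\label{eq:LM}
\end{equation}

The second term contains both boxes. In $\Pi^{a\mu,b\nu}\Pi_{b\nu,a\mu}$ the exchange of indices reverses the sign of the $\slashed k$ part of Eq.~(\ref{eq:Pi}). Terms odd in $k$ vanish, and so does the contraction of $g_\perp$ with $A$. The angular averages are
\begin{gather}
\slashed k\otimes\slashed k\to\tfrac14k^2\,\gamma^\mu\otimes\gamma_\mu,\qquad
A^{\mu\nu}\otimes A_{\mu\nu}\to-\tfrac12\,\sigma^{\mu\nu}\otimes\sigma_{\mu\nu},\nonumber\\
\slashed kA^{\mu\nu}\otimes\slashed kA_{\mu\nu}\to\tfrac14k^2\,\gamma^{[\rho\mu\nu]}\otimes\gamma_{[\rho\mu\nu]}=\tfrac32k^2\,\gamma^\mu\gamma_5\otimes\gamma_\mu\gamma_5 .
\end{gather}
With $\Gamma\otimes\Gamma'$ standing for $[\Gamma]_{uc}[\Gamma']_{uc}$, we find
\begin{align}
{\cal L}_{\Delta C=2}=4\alpha_s^2\Big\{&m^2I_0\Big(3\,(1\otimes1)\,{\sf S}-\tfrac12(\sigma^{\mu\nu}\otimes\sigma_{\mu\nu})\,{\sf C}\Big)\nonumber\\
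&+I_1\Big(\tfrac34(\gamma^\mu\otimes\gamma_\mu)\,{\sf C}+\tfrac32(\gamma^\mu\gamma_5\otimes\gamma_\mu\gamma_5)\,{\sf S}\Big)\Big\},
\label{eq:box}
\end{align}
where ${\sf S}=S^{ab}\otimes S^{ab}$ and ${\sf C}=C^{ab}\otimes C^{ab}$. Let $E$ exchange the colours of the two quark lines, so that $T^a\otimes T^a=E/2-1/6$. Then $T^aT^b\otimes T^aT^b=5/18-E/6$ and $T^aT^b\otimes T^bT^a=1/36+7E/12$, which gives
\begin{equation}
{\sf S}=\frac{11}{18}+\frac56E,\qquad {\sf C}=\frac12-\frac32E .
\end{equation}

We use the standard operators
\begin{equation}
O_1=(\bar u\gamma^\mu P_Lc)(\bar u\gamma_\mu P_Lc),\qquad O_2=(\bar uP_Lc)(\bar uP_Lc),\qquad O_4=(\bar uP_Lc)(\bar uP_Rc).
\end{equation}
The colour exchanged versions of $O_2$ and $O_4$ are $O_3$ and $O_5$, and a tilde denotes $L\leftrightarrow R$. The Fierz identities reduce the remaining structures as follows, with the colour singlet form listed first and the exchanged form second:
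\begin{equation}
\begin{array}{lll}
\gamma P_L\otimes\gamma P_L:&O_1,&O_1,\\
\gamma P_L\otimes\gamma P_R:&-2O_5,&-2O_4,\\
\sigma P_L\otimes\sigma P_L:\quad&-4O_2-8O_3,\quad&-8O_2-4O_3 .
\end{array}
\end{equation}
The structure $\sigma P_L\otimes\sigma P_R$ vanishes. The couplings enter through
\begin{equation}
v_L=\xi_u^{L*}\xi_c^L,\quad v_R=\xi_u^{R*}\xi_c^R,\quad s_L=\xi_u^{R*}\xi_c^L,\quad s_R=\xi_u^{L*}\xi_c^R,\quad w=v_Lv_R=s_Ls_R .
\end{equation}
Equation (\ref{eq:box}) then becomes
\begin{align}
\frac{{\cal L}_{\Delta C=2}}{4\alpha_s^2}={}&I_1\Big[\tfrac{17}{12}\big(v_L^2O_1+v_R^2\tilde O_1\big)+w\big(\tfrac{19}{2}O_4+\tfrac{13}{6}O_5\big)\Big]\nonumber\\
&+m^2I_0\Big[s_L^2\big(-\tfrac{19}{6}O_2+\tfrac32O_3\big)+s_R^2\big(-\tfrac{19}{6}\tilde O_2+\tfrac32\tilde O_3\big)+w\big(\tfrac{11}{3}O_4+5O_5\big)\Big].
\label{eq:main}
\end{align}
Neither the quark mixing matrix nor a $t'$ branching ratio appears in this result.

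The integrals diverge, as expected in an effective theory, and we evaluate them in two ways.

(a) We discard the power divergences and keep the logarithm $\ell=\ln(\Lambda^2/m^2)$:
\begin{equation}
I_0=\ell,\qquad I_1=-2m^2\ell,\qquad J=-m^2\ell .
\end{equation}
These coefficients do not depend on the regulator. They describe the running between $\Lambda$ and $m$. We take $\Lambda\ge10m$, so that $\ell\ge\ell_0=4.6$.

(b) We keep all Euclidean loop momenta below $\Lambda$. With $z=\Lambda^2/m^2$,
\begin{equation}
J=m^2\big[z-\ln(1+z)\big],\qquad I_0=\ln(1+z)-\frac{z}{1+z}.
\end{equation}
The integrands are positive, so different momentum regions cannot cancel. For $\Lambda\ge4m$ we have $I_1\ge11.2\,m^2>2\ell_0m^2$ and $J\ge13.1\,m^2>\ell_0m^2$.

The background is the rest of the mixing amplitude. It contains the long distance SM term, electroweak effects of the new quarks, and four-quark operators generated at $\Lambda$. The SM term cannot be calculated reliably, and the other two depend on free parameters. We therefore adopt the usual criterion for charm mixing \cite{Golowich}, that the signal alone must not exceed the measured amplitude. This absence of a large cancellation is an assumption. The LHCb result $x_{12}=(4.2^{+0.4}_{-0.5})\times10^{-3}$ \cite{LHCb}, taken at two standard deviations, gives
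\begin{equation}
x_{12}^{t'}=\frac{|\langle{\cal L}_{\Delta C=2}\rangle|}{m_D\Gamma_D}<5.0\times10^{-3},\qquad m_D\Gamma_D=2.99\times10^{-12}\ {\rm GeV}^2 .
\label{eq:crit}
\end{equation}

\section{Analysis}

We take the lattice bag parameters $B_{1,\dots,5}=0.757,\ 0.65,\ 0.96,\ 0.91,\ 0.97$ in the $\overline{\rm MS}$ scheme at 3 GeV \cite{ETM}. They are defined by $\langle O_1\rangle=\frac23B_1m_D^2f_D^2$ and $\langle O_i\rangle=n_iB_im_D^4f_D^2/(m_c+m_u)^2$, with $n_{2,\dots,5}=-\frac5{12},\frac1{12},\frac12,\frac16$. For $m_D=1.865$ GeV, $f_D=0.212$ GeV and $m_c+m_u=0.99$ GeV,
\begin{equation}
\langle O_{1,\dots,5}\rangle=(0.0789,\ -0.1502,\ 0.0444,\ 0.2524,\ 0.0897)\ {\rm GeV}^4 .
\end{equation}
By parity $\langle\tilde O_i\rangle=\langle O_i\rangle$.

The matrix elements are evolved to the scale $m$ with $d\langle O_i\rangle/d\tau=-\gamma_{ij}\langle O_j\rangle$, where $d\tau=(\alpha_s/4\pi)\,d\ln\mu$. The leading order anomalous dimensions are \cite{Ciuchini,BMU}
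\begin{equation}
\gamma_{11}=4,\qquad
\gamma_{(2,3)}=\begin{pmatrix}-28/3&4/3\\16/3&32/3\end{pmatrix},\qquad
\gamma_{(4,5)}=\begin{pmatrix}-16&0\\-6&2\end{pmatrix}.
\end{equation}
With $\alpha_s=0.254,\ 0.224,\ 0.1077$ at $3,\ 4.18,\ 173$ GeV we have $\tau=0.0553+\frac1{14}\ln[0.1077/\alpha_s(m)]$. The four combinations in Eq.~(\ref{eq:main}) become, in GeV$^4$,
\begin{align}
K_V&=\tfrac{17}{12}\langle O_1\rangle=0.112\,e^{-4\tau},\nonumber\\
K_S&=\langle-\tfrac{19}{6}O_2+\tfrac32O_3\rangle=0.536\,e^{9.68\tau}+0.007\,e^{-11.02\tau},\nonumber\\
K_0&=\langle\tfrac{11}{3}O_4+5O_5\rangle=1.346\,e^{16\tau}+0.028\,e^{-2\tau},\nonumber\\
K_1&=\langle\tfrac{19}{2}O_4+\tfrac{13}{6}O_5\rangle=2.580\,e^{16\tau}+0.012\,e^{-2\tau}.
\end{align}
All four are positive, with $K_0>2K_S$ and $K_1>2K_V$. The combination
\begin{equation}
K=2K_1-K_0-2K_S-4K_V
\end{equation}
is positive as well, and is listed in Table~\ref{tab:1}. The amplitude ${\cal A}=\langle{\cal L}_{\Delta C=2}\rangle/4\alpha_s^2$ reads
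\begin{equation}
{\cal A}=I_1\big[K_V(v_L^2+v_R^2)+K_1w\big]+m^2I_0\big[K_S(s_L^2+s_R^2)+K_0w\big].
\end{equation}

First let the four couplings have the same modulus $\xi$ and arbitrary phases. This includes Eq.~(\ref{eq:bench}). In evaluation (a) the coefficient of $w$ is $-m^2\ell(2K_1-K_0)$, and the other terms have total modulus at most $m^2\ell(2K_S+4K_V)\xi^4$. In evaluation (b) the triangle inequality gives
\begin{equation}
|{\cal A}|\ge\xi^4\big[I_1(K_1-2K_V)+m^2I_0(K_0-2K_S)\big]\ge2\ell_0m^2(K_1-2K_V)\,\xi^4 .
\end{equation}
In both cases $|{\cal A}|\ge\ell_0m^2K\xi^4$. Equation (\ref{eq:crit}) then requires
\begin{equation}
\Big(\frac{\xi}{{\rm TeV}^{-1}}\Big)^4<\frac{8.1\times10^{-10}}{\alpha_s^2(m)\,(m/{\rm TeV})^2\,(K/{\rm GeV}^4)} .
\label{eq:xi4}
\end{equation}
The product $\alpha_s^2K$ varies slowly with $m$. For $0.5\le m\le10$ TeV we obtain
\begin{equation}
\frac{\kappa}{\Lambda}<0.011\ {\rm TeV}^{-1}\Big(\frac{m}{\rm TeV}\Big)^{-1/2}.
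\label{eq:lim1}
\end{equation}

For a vector-like $t'$, electroweak symmetry allows only one chirality at dimension five \cite{Criado}. We therefore consider next $\xi_c^{L,R}=\xi_u^{L,R}$ with any ratio of left-handed to right-handed couplings. Now $v_L$, $v_R$ and $w$ are non-negative, $v_L+v_R=2\bar\xi^{\,2}$, and $s_L^2+s_R^2$ is real with modulus at most $2w$. Hence
\begin{equation}
\text{(a)}\quad-{\cal A}\ge m^2\ell\,\big[2K_V(v_L+v_R)^2+Kw\big],\qquad\quad
\text{(b)}\quad{\cal A}\ge I_1K_V(v_L+v_R)^2 .
\end{equation}
In both cases $|{\cal A}|\ge8\ell_0m^2K_V\bar\xi^{\,4}$. Replacing $K$ by $8K_V$ in Eq.~(\ref{eq:xi4}) gives, for any chirality and in the same mass range,
\begin{equation}
\bar\xi<0.023\ {\rm TeV}^{-1}\Big(\frac{m}{\rm TeV}\Big)^{-1/2}.
\label{eq:lim2}
\end{equation}
If the charm couplings are $\rho$ times the up couplings, the amplitude is multiplied by $\rho^2$ and both limits by $|\rho|^{-1/2}$.

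We now return to couplings of equal modulus and to the mass term (\ref{eq:LM}). In either evaluation, each of its entries in the $u$--$c$ space has modulus at least
\begin{equation}
\delta M=\frac{4\alpha_s}{\pi}\,\ell_0\,m^3\xi^2 .
\end{equation}

For a chiral fourth family, which is the setting of Ref.~\cite{source}, this term is observable. The mass $m$ and the lowest dimension gauge invariant dipoles are all proportional to $\varphi=1+h/v$, with $v=246$ GeV. The factor $mJ$ in Eq.~(\ref{eq:LM}) thus becomes $\varphi^3mJ(\varphi m)$. A term linear in $\varphi$ is diagonalized together with the quark masses. The flavour changing Higgs coupling is therefore given by $(\partial_\varphi-1)$ acting on this factor at $\varphi=1$, which equals $2m(J-m^2I_0)=2mI_1$. We find
\begin{equation}
{\cal L}_h=\frac hv\,\frac{8\alpha_s}{\pi}\,mI_1\,[1]_{uc}+{\rm h.c.},
\end{equation}
a Yukawa coupling of modulus $Y\ge4\,\delta M/v$.

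Such a coupling produces charm mixing by Higgs exchange \cite{HKZ}. The operator is $(Y^2/2m_h^2)(O_2+\tilde O_2+2O_4)$, up to a phase in each term. At $\mu=m_h$ we have $\tau=0.0523$, and for any phases the bracket has a matrix element of modulus at least $2\langle O_4\rangle-2|\langle O_2\rangle|=0.67$ GeV$^4$. Equation (\ref{eq:crit}) gives $Y<2.7\times10^{-5}$, that is $\delta M<1.7$ MeV. The QCD running of $Y$ from $m$ to $m_h$, which we omit, would strengthen this limit. At this coupling the box is at most a few per cent of the Higgs exchange term and cannot cancel it.

For a vector-like $t'$ the mass term can be absorbed in the SM Yukawa couplings. It must then cancel against them if it is much larger than $m_u(m)\simeq1$ MeV. Following the naturalness argument of Ref.~\cite{Bell}, we require $\delta M\lesssim2$ MeV. This version needs only the two couplings to the $u$ quark. Using $\delta M<2$ MeV for both kinds of $t'$, we obtain
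\begin{equation}
\frac{\kappa}{\Lambda}<0.0022\ {\rm TeV}^{-1}\Big(\frac{m}{\rm TeV}\Big)^{-3/2}.
\label{eq:lim3}
\end{equation}

\begin{table}
\caption{Inputs and upper limits on the anomalous coupling. The last four rows are in units of $10^{-3}$ TeV$^{-1}$. The last row contains the projection of Ref.~\cite{source} and the estimates of Sec.~III.\label{tab:1}}
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
$m$ (TeV)&0.5&1.2&2.4&5.0&6.7&10\\ \hline
$\alpha_s(m)$&0.0952&0.0869&0.0813&0.0761&0.0743&0.0718\\
$K$ (GeV$^4$)&8.29&9.33&10.2&11.1&11.4&11.9\\
$8K_V$ (GeV$^4$)&0.692&0.674&0.662&0.650&0.645&0.638\\ \hline
Box, equal moduli&14&9.5&6.8&4.7&4.1&3.4\\
Box, any chirality&27&18&13&9.6&8.4&7.0\\
Mass term&5.4&1.5&0.55&0.19&0.12&0.069\\ \hline
Collider&50 \cite{source}&$\gtrsim7$ ($Wq$)&$\simeq15$ ($\gamma q$)&$\gtrsim22$ ($Wq$)&$\gtrsim47$ ($gq$)&--\\ \hline
\end{tabular}
\end{table}

The photon and $Z$ dipoles of Ref.~\cite{source} do not weaken these limits. Neglecting $m_Z$, they add a colour singlet generator $\sqrt r$ to the $T^a$, where
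\begin{equation}
r=\frac{4e^2\kappa_\gamma^2/9+g_Z^2\kappa_Z^2/4}{g_s^2\kappa_g^2},\qquad g_Z=\frac{e}{\sin\theta_W\cos\theta_W}.
\end{equation}
Equal couplings give $r\simeq0.2$. The factor ${\sf C}$ is unchanged, while ${\sf S}$ increases by $8r\,T^a\otimes T^a+4r^2$. At $m=2.4$ TeV, for example, this raises $K$ by about $30r$ GeV$^4$ for $0\le r\le1$. It also raises $K_V$, and it multiplies $\delta M$ by $1+3r/4$. The table uses $r=0$.

The box limits depend on the fourth root of the amplitude. A 10\% error in the matrix elements changes them by less than 3\%, and lowering $\Lambda$ to $3m$ in evaluation (a) weakens them by 20\%. We have not calculated higher order terms, which carry further powers of $\alpha_s$ times logarithms. A factor of two from such terms, or from partial cancellation with the background, would move the box limits by 19\% and the $m_u$ limit by 41\%. To exceed a box limit by a factor $n$, the amplitude must be cancelled to one part in $n^4$.

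Table~\ref{tab:1} compares the results with the collider values. At $m=0.5$ TeV, a coupling at the sensitivity of Ref.~\cite{source} would exceed Eq.~(\ref{eq:crit}) by a factor of about 140 through the box, and by about $10^4$ through Higgs exchange in a chiral family. At 5.0 and 6.7 TeV the box limit for equal moduli is about five and ten times below the LHC estimates. Below about 3 TeV the $Wq$ search can be as strong as the box limit if $B(t'\to Wq)\simeq1$, and we claim no gain from the box in that case. The limit from the mass term is below every collider value in the table.

Through Eq.~(\ref{eq:feff}), the limits (\ref{eq:lim1}) and (\ref{eq:lim3}) bound the resonant cross section at any collider energy. Relative to an $f=1$ excited quark of the same mass, produced from the same partons, they give
\begin{equation}
\frac{\sigma(t')}{\sigma(q^*)}<1.0\times10^{-3}\,\frac{m}{\rm TeV}
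\qquad\text{and}\qquad
\frac{\sigma(t')}{\sigma(q^*)}<4\times10^{-5}\,\frac{\rm TeV}{m},
\end{equation}
respectively.

\section{Conclusion}

The couplings that allow resonant $t'$ production from $u$ and $c$ quarks also generate charm mixing, with the one-loop amplitude (\ref{eq:main}). For the interaction of Ref.~\cite{source}, existing data limit $\kappa/\Lambda$ to $0.014$ TeV$^{-1}$ at 0.5 TeV and $0.0047$ TeV$^{-1}$ at 5 TeV. These limits hold for all decay modes, quark mixings and phases, and they extend beyond the mass reach of present LHC searches. The induced mass term lowers the two values to $0.0054$ and $0.0002$ TeV$^{-1}$, through Higgs exchange for a chiral family and through naturalness otherwise.

The limits are indirect. They assume a cut-off at least a few times the $t'$ mass and no large cancellation against other contributions. They do not constrain a $t'$ coupled to only one light flavour with only one chirality. A resonance observed well above them would therefore indicate either such a restricted coupling pattern or a tuned cancellation.

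\end{document}
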